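\documentclass{article}
\usepackage[english]{babel}
\usepackage{latexsym,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\p{\partial}
\def\cS{{\cal S}}
\def\cT{{\cal T}}
\def\cE{{\cal E}}
\def\Int{\mathop{\rm Int}}

\begin{document}

\begin{center}{\sc Roots of knotted graphs via complete systems of spheres}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\section{Introduction}

Let $X=(M,G)$ consist of a compact 3-manifold and a graph in it. Cutting $X$
along spheres which meet $G$ in at most three points and coning off the cuts,
until no essential sphere is left, one obtains a {\em root} of $X$.
Matveev~\cite{Ma} proved that the root exists and is unique up to trivial
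components, and that the {\em efficient} root is unique without this proviso.
His results extend to colored graphs and generalize Petronio's splitting
theorem for orbifolds~\cite{Pe}. We give a simpler proof of these theorems.

The proof in~\cite{Ma} and the later one by Hog-Angeloni and Matveev~\cite{HM}
both begin by bounding the length of all sequences of essential compressions.
This takes three stages: Kneser's lemma for spheres missing $G$, a second
normal surface argument for irreducible $M\setminus G$, and a count which
combines the two. Uniqueness then comes from an analysis of efficient systems
in~\cite{Ma}, and from the Diamond Lemma applied to that bound in~\cite{HM}
(see also the survey~\cite{Ma2}).

We need no such bound, because we allow systems to contain superfluous spheres.
Incompressibility of a sphere depends only on the edges it crosses
(Lemma~\ref{loose}). This gives one surgery rule for all four kinds of spheres:
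a sphere becomes trivial once its two halves have been compressed
(Lemma~\ref{surgery}). Surgery along discs supplied by a triangulation shows
that any maximal system of nonparallel normal spheres yields a root. Surgery
along discs supplied by a second system shows that any two roots agree. These
two arguments are independent of each other and complete the proof of the main
theorem. The results on efficient roots need one more lemma, and the bound
above comes out at the end as a corollary.

For $G=\emptyset$ the method is classical. The count of normal spheres is
Kneser's~\cite{Kn}. Maximal systems of normal spheres appear in the work of Jaco
and Rubinstein~\cite{JR}. Petronio~\cite{Pe} builds normal systems in orbifolds
whose spherical suborbifolds all separate, one kind of sphere after another,
and we borrow his view of every normalization move as a surgery. Our weak
normal form and the comparison of systems by adding and deleting spheres follow
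Hatcher's notes~\cite[Section 1.1]{Ha}. Lemma~\ref{exchange} is a variant
of~\cite[Lemma 5.3]{Ma}, used as in the Steinitz exchange argument. Our
contribution is to make the method work for arbitrary graphs and for all
spheres at once.

\section{Roots of knotted graphs}

\subsection{Spheres, compressions, and roots}

Everything is piecewise linear. The manifold $M$ need not be closed, connected,
or orientable, and $G\subset M$ is any compact polyhedron of dimension at most
one. The {\em edges} of $G$ are the components of the set of points of
$G\cap\Int M$ near which $G$ is an open interval, so vertices of valence two are
ignored. Spheres and discs lie in $\Int M$ and, unless stated otherwise, meet
$G$ only in transverse crossings with edges. We write $|F|$ for the number of
points in $F\cap G$, and call a set {\em clean} if it misses $G$. Homeomorphisms
and isotopies are those of pairs. Disjoint spheres $S,S'$ are {\em parallel} if
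they cobound a product $(S,S\cap G)\times I$.

Besides general position, we use two classical facts. The first is Alexander's
theorem: a sphere in $S^3$ bounds a ball on each side, and hence a proper disc
in a ball is unknotted~\cite{Ha}. The second is the regular neighborhood theorem
for pairs: two cone neighborhoods of a point, one in the interior of the other,
have parallel boundaries~\cite[Chapters 3 and 4]{RS}.

\begin{definition}
For $0\le k\le3$, a {\em $k$-cone} is a ball $V$ such that $(V,V\cap G)$ is
homeomorphic to the cone over $(S^2,k\mbox{ points})$; for $k=0$ this means a
clean ball. A {\em cone} is a $k$-cone for some $k\le 3$. A {\em trivial pair}
(of type $k$) is the double of a $k$-cone.
\end{definition}

\begin{definition}
A sphere $S$ with $|S|\le3$ is {\em compressible} if some clean disc $D$ with
$D\cap S=\p D$ divides $S$ into two discs which both meet $G$, and
{\em incompressible} otherwise. An incompressible sphere is {\em trivial} if it
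bounds a cone, and {\em essential} if it does not.
\end{definition}

\begin{definition}
To {\em compress} $X$ along an incompressible sphere $S$, cut along $S$ and
attach a cone to each of the two copies of $S$. The two cones are the {\em caps}
of $S$, and the new pair is denoted by $X_S$. A {\em root} of $X$ is a pair
without essential spheres which is obtained from $X$ by compressions and
deletions of trivial components.
\end{definition}

These notions are those of~\cite{Ma}, and the following is the main result of
that paper.

\begin{theorem}\label{main}
Every pair has a root. Any two roots of a pair become homeomorphic when their
trivial components are deleted.
\end{theorem}

Existence is proved in Section~\ref{sec:ex} and uniqueness in
Section~\ref{sec:un}.

\subsection{Loose edges}

Call an edge $e$, and each of its points, {\em loose} if some sphere meets $G$
in exactly one point, and this point lies on $e$. By an isotopy it can be made
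any prescribed point of $e$. The other edges and their points are {\em tight}.

\begin{lemma}\label{loose}
{\rm (a)} A sphere $S$ with $|S|\le3$ is incompressible if and only if
$|S|\le1$ or all points of $S\cap G$ are tight.

{\rm (b)} If $S$ is incompressible, then a point outside $S$ is loose in $X$ if
and only if it is loose in $X_S$.
\end{lemma}

\begin{proof}
If $S$ is compressible, then $|S|\ge2$, and the compressing disc together with
one of the two discs of $S$ is a sphere crossing $G$ once. So $S$ contains a
loose point.

Now let $S$ be incompressible and $x\notin S$ loose. Among the spheres $F$ with
$F\cap G=\{x\}$ choose one meeting $S$ in the fewest circles. If there are any
circles, then $F$ has two innermost discs, and one of them is clean. By
incompressibility its boundary bounds a clean disc in $S$. Surger $F$ along an
innermost disc contained in the latter and keep the half containing $x$. This
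reduces the number of circles. Hence $F\cap S=\emptyset$, and $x$ is loose in
$X_S$. Conversely, a sphere in $X_S$ meeting the graph only at $x$ can be pushed
radially off the caps. This proves~(b).

Finally, suppose that the incompressible sphere $S$ contains a loose point $y$.
Take $x$ close to $y$ on the same edge, and $F$ as above. Replace a small disc
of $F$ around $x$ by a thin tube running along the edge to $S$. We get a clean
disc which cuts off from $S$ a small disc around $y$. Hence $|S|=1$.
\end{proof}

A {\em system} is a finite set $\cS$ of disjoint incompressible spheres, and
$X_\cS$ is the result of compressing along all of them. Any sphere in $X_\cS$
can be isotoped off the apexes of the caps, and then off the caps. So, by
Lemma~\ref{loose}, the incompressible spheres of $X_\cS$ are, up to isotopy,
exactly the incompressible spheres of $X$ disjoint from $\cS$. In particular,
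a sequence of compressions is the same thing as compression along a system.

\subsection{Trivial spheres}

The next lemma is standard, but we include a proof.

\begin{lemma}\label{cone}
An incompressible sphere $S$ in the interior of a $k$-cone $V$ bounds a cone in
$V$, and $|S|\le k$. If $|S|=k$, then $S$ is parallel to $\p V$. Trivial pairs
contain no essential spheres.
\end{lemma}

\begin{proof}
The inequality follows from Lemma~\ref{loose} if $k=1$ and from parity if $k=2$.
Let $B\subset V$ be the ball bounded by $S$. If $S$ is clean, so is $B$.
Otherwise take a proper disc $F\subset V$ containing $G\cap V$ and transverse to
$S$. All of $S\cap G$ lies on one circle $c$ of $S\cap F$. This is clear for
$k=1$, and for $k\ge2$ no circle in $F$ crosses $G$ exactly once. The disc
$E\subset F$ bounded by $c$ contains $B\cap G$, which is an arc or a tripod
attached to $c$. The other circles of $E\cap S$ bound clean discs in
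$S\setminus c$. Surgering $E$ along these discs, innermost first, and discarding
closed components, we get a proper disc in $B$ which contains $B\cap G$. This
disc is unknotted, so $B$ is a cone.

If $|S|=k$, then the apex of $B$ can serve as the apex of $V$, so the boundaries
are parallel. The last assertion holds because any sphere in the double of $V$
can be isotoped into one copy of $V$.
\end{proof}

\begin{lemma}\label{trivial}
Suppose that all spheres of a system $\cT$ are trivial in $X$. Then $X_\cT$ is
homeomorphic to the disjoint union of $X$ and some trivial pairs. An
incompressible sphere $S$ disjoint from $\cT$ is trivial in $X$ if and only if
it is trivial in $X_\cT$.
\end{lemma}

\begin{proof}
By induction we may assume that $\cT$ is a single sphere, bounding a cone $V$.
Compression splits off the double of $V$ and replaces $V$ by a cap. Apart from
the double, the result is homeomorphic to $X$ by a map which is the identity
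outside $V$. This settles the case of $S$ lying outside $V$. If $S\subset V$,
then $S$ is trivial in both pairs by Lemma~\ref{cone}.
\end{proof}

\begin{definition}
A system $\cS$ is {\em complete} if $X_\cS$ has no essential spheres.
\end{definition}

Deletions of trivial components can always be postponed. Thus the roots of $X$
are the pairs $X_\cS$ with $\cS$ complete, possibly with some trivial components
deleted. Lemmas~\ref{cone} and~\ref{trivial} give the following.

\begin{corollary}\label{add}
A system $\cS$ is complete if and only if $\cS\cup S$ is complete and $S$ is
trivial in $X_\cS$; here $S$ is any incompressible sphere disjoint from $\cS$.
In this case $X_{\cS\cup S}$ is the disjoint union of $X_\cS$ and a trivial pair
of type $|S|$.
\end{corollary}

\subsection{Surgery}

Let $D$ be a disc with $D\cap S=\p D$, dividing a sphere $S$ into discs $D'$ and
$D''$. The {\em halves} of $S$ are the spheres $S',S''$ obtained by pushing
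$D\cup D'$ and $D\cup D''$ slightly off $S\cup D$.

\begin{lemma}\label{surgery}
Suppose that $S$ is incompressible and that $D$ either is clean or crosses $G$
once, at a tight point. Then $S'$ and $S''$ are incompressible, and $S$ is
trivial in $X_{S'\cup S''}$.
\end{lemma}

\begin{proof}
Let $|D'|\le|D''|$. Then $|D'|\le1$, and if $|D'|=1$, then $|S|\ge2$ and the
points of $S\cap G$ are tight. So the sphere $D\cup D'$ has no loose points and
cannot cross $G$ exactly once. Therefore $|D|=|D'|$ and $|S''|=|S|$, and both
halves are incompressible by Lemma~\ref{loose}.

In $X_{S'\cup S''}$ the spheres $D\cup D'$ and $D\cup D''$ bound cones $V'$ and
$V''$, namely slightly enlarged caps, which meet in $D$. Since $|D|=|D'|\le 1$,
the cone $V'$ is a product $(D,D\cap G)\times I$. Hence $V'\cup V''$ is
homeomorphic to $V''$, and so is a cone. Its boundary is $S$.
\end{proof}

\section{Existence of a root}\label{sec:ex}

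Fix a triangulation of $M$ in which $G$ is a subcomplex, and let $f$ be the
number of triangles. Call a sphere in general position {\em normal} if it meets
each triangle in arcs joining different sides and each tetrahedron in discs.
A system cuts $M$ into {\em chambers}. A {\em product chamber} is one of the
form $(S,S\cap G)\times I$ whose ends are two different spheres of the system.

\begin{lemma}[Kneser]\label{kneser}
A system of more than $6f$ normal spheres has a product chamber.
\end{lemma}

\begin{proof}
The arcs in a triangle form at most three parallel families, so all but at most
six of them are flanked by rectangles on both sides. Hence for some sphere $S$
all its arcs are so flanked. Consider a disc of $S$ in a tetrahedron. The
rectangles on either side of its boundary form an annulus leading to another
disc of the system, and the annulus and the two discs enclose a prism. On each
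side of $S$ these prisms fit together into a chamber. It is an $I$-bundle, meets
$G$ in fibers, and contains no vertex of the triangulation. Having no vertices,
the chambers adjacent to $S$ cannot fill a component of $M$. So one of them is
adjacent to another sphere as well, and it is a product chamber.
\end{proof}

Thus among the systems of normal spheres without product chambers (the empty
system is one) there is a system $\cS$ with the largest number of spheres.

\begin{theorem}\label{exist}
The system $\cS$ is complete. Hence $X_\cS$ is a root of $X$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be an incompressible sphere in general position and disjoint from
$\cS$. We show that it is trivial in $X_\cS$, by induction on the number of
curves (arcs and circles) in which it meets the triangles. Note that $\cS$ cuts
each tetrahedron into balls. If there are no curves, then $\Sigma$ lies in one
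of these balls and is trivial.

If $\Sigma$ is normal, then $\cS\cup\Sigma$ has a product chamber, which must
lie between $\Sigma$ and a sphere of $\cS$. This chamber and the adjacent cap
form a cone in $X_\cS$ bounded by $\Sigma$.

Otherwise we find a clean disc $D$, disjoint from $\cS$ and with
$D\cap\Sigma=\p D$, such that each half of $\Sigma$ either is trivial in $X_\cS$
or has fewer curves. Then both halves are trivial in $X_\cS$, and by
Lemmas~\ref{surgery} and~\ref{trivial} so is $\Sigma$.

{\em Case 1.} Some triangle contains a circle of $\Sigma$. Let $D$ be the disc
in the triangle bounded by an innermost circle. It misses $\cS$, since $\cS$ is
normal, and the surgery removes that circle.

{\em Case 2.} There are no circles, but some arc has both ends on one side of a
triangle. An outermost such arc cuts off a half-disc $\delta$, which misses
$\cS$. Let $D$ be the frontier of a regular neighborhood of $\delta$ in $M$ cut
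along $\Sigma$. It misses the 1-skeleton and so is clean. One half of $\Sigma$
bounds a small ball meeting $G$ in at most an unknotted arc, and is trivial. The
other is $\Sigma$ pushed across $\delta$, and has fewer curves.

{\em Case 3.} Some piece of $\Sigma$ in a tetrahedron is not a disc. Let $W$ be
the ball cut out by $\cS$ which contains this piece. Among the boundary circles
of non-disc pieces in $W$ choose one which is innermost on $\p W$. Push the disc
it bounds on $\p W$ into $\Int W$, past any disc pieces in the way, to get $D$.
The piece containing $\p D$ has boundary circles on both sides of $\p D$, so
each half receives only a part of the curves.
\end{proof}

\section{Uniqueness of a root}\label{sec:un}

\begin{theorem}\label{chain}
After a small isotopy, any two complete systems $\cS,\cT$ are joined by a finite
sequence of complete systems, each obtained from the preceding one by adding or
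deleting a sphere.
\end{theorem}

\begin{proof}
Put the systems in general position and use induction on the number of circles
in $\cS\cap\cT$. If there are none, pass through $\cS\cup\cT$, using
Corollary~\ref{add}.

Otherwise some sphere $T\in\cT$ contains two disjoint innermost discs. Let $D$
be one with the smaller number of points of $G$. Then $|D|\le1$, and if $|D|=1$,
then $|T|\ge2$ and the point is tight. So Lemma~\ref{surgery} applies in
$X_{\cS\setminus S}$ to $D$ and the sphere $S\in\cS$ containing $\p D$. Add $S'$
and $S''$ to $\cS$, and then delete $S$. By Corollary~\ref{add} all these
systems are complete, and the last one meets $\cT$ in fewer circles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A root exists by Theorem~\ref{exist}. By Corollary~\ref{add}, each step of the
sequence in Theorem~\ref{chain} changes the compressed pair only by a trivial
component.
\end{proof}

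\section{Efficient roots}

\subsection{Efficient systems}

\begin{definition}
A complete system $\cS$ is {\em efficient} if every $S\in\cS$ is essential in
$X_{\cS\setminus S}$. The pair $X_\cS$ is then called an {\em efficient root}.
\end{definition}

By Corollary~\ref{add}, the efficient systems are exactly the complete systems
which are minimal under inclusion.

\begin{definition}
Let an arc $a$ join two spheres $S_i,S_j$ of a system and be otherwise disjoint
from the system. Suppose that either $a$ and $S_j$ are clean, or $a$ lies in an
edge and $|S_j|=2$. A {\em sliding} replaces $S_i$ by the sphere obtained by
tubing $S_i$ along $a$ to a parallel copy of $S_j$. Systems related by slidings
and isotopies are {\em equivalent}.
\end{definition}

\begin{lemma}\label{exchange}
Let $S$ be an essential sphere in a pair $Y$ such that $Y_S$ has no essential
spheres. Suppose that $S$ is trivial in $Y_\cT$, where $\cT$ is a system
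disjoint from $S$. Then some sphere of $\cT$ is parallel to $S$ in $Y$.
\end{lemma}

\begin{proof}
Let $V\subset Y_\cT$ be a cone bounded by $S$, and discard the spheres of $\cT$
having no cap in $V$. Then $|T|\le|S|$ for all $T\in\cT$ by Lemma~\ref{cone}.
Each $T$ bounds a cone $V_T$ in $Y_S$. Let $n_T$ be the number of caps of $S$ in
$V_T$. If some $n_T$ equals one, then Lemma~\ref{cone} shows that $|S|=|T|$ and
that $V_T$ without the cap is a product between $S$ and $T$.

Suppose instead that every $n_T$ is $0$ or $2$. In $H_2(Y;\mathbb Z_2)$ the cones
$V_T$ give $[T]=n_T[S]=0$, while $V$ expresses $[S]$ as a sum of classes $[T]$.
Hence $[S]=0$, and the caps of $S$ lie in different components of $Y_S$. So every
$n_T$ is zero, and every $T$ is trivial in $Y$. By Lemma~\ref{trivial} so is
$S$, a contradiction.
\end{proof}

\begin{theorem}\label{efficient}
Every pair has an efficient system, and any two efficient systems are
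equivalent. The efficient root is unique up to homeomorphism.
\end{theorem}

\begin{proof}
Let $\cE$ be a complete system with the least possible number of spheres. It is
efficient. Join it to another efficient system $\cT$ by the sequence of
Theorem~\ref{chain}. We modify $\cE$ as we go, so that it stays inside the
current system $\cS$.

This is needed only when a sphere $S\in\cE$ is deleted from $\cS$. Put
$Y=X_{\cE\setminus S}$. Then $S$ is essential in $Y$ and trivial in
$Y_{\cS\setminus\cE}=X_{\cS\setminus S}$. By Lemma~\ref{exchange} it is parallel
in $Y$ to some $T\in\cS\setminus\cE$. Replace $S$ by $T$ in $\cE$. Since
$Y_S\cong Y_T$, this preserves the homeomorphism type of $X_\cE$, so $\cE$ is
again a complete system of least size. It also preserves the equivalence class
of $\cE$. Indeed, the product between $S$ and $T$ can contain only those caps of
$\cE\setminus S$ which are 0-cones or 2-cones, and we may take them to be small
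and at different levels. Move $S$ to $T$ through the levels. Each passage across
a cap is a sliding.

At the end $\cE\subset\cT$, and so $\cE=\cT$ by the minimality of $\cT$.
\end{proof}

\subsection{Finiteness}

The bound from which~\cite{Ma} and~\cite{HM} start has not been used above. We
now recover it.

\begin{corollary}\label{finite}
The length of a sequence of compressions along essential spheres is bounded in
terms of the initial pair $X$.
\end{corollary}

\begin{proof}
Append to the sequence an efficient system of the resulting pair, to get an
ordered complete system $\cS$. Let $e_k$ count its spheres with $|S|=k$, and let
$v_k$ count the trivial components of $X_\cS$ of type $k$. By
Theorem~\ref{chain} and Corollary~\ref{add}, $e_k-v_k$ depends only on $X$.

Consider a trivial component $W$ of type $k$ which is not a component of $X$,
and the last sphere $S$ having a cap in $W$. By Lemma~\ref{cone}, $|S|\le k$,
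and in case of equality the complement of a cap of $S$ in $W$ is a cone. If in
that case $W$ contained only one cap of $S$, then $S$ would be trivial both at
the moment of its compression and in $X_{\cS\setminus S}$, which is impossible.
So either $|S|<k$, or $S$ is nonseparating at the moment of its compression.
With $\beta_i=\dim H_i(M;\mathbb Z_2)$, there are at most $\beta_1$
nonseparating compressions. Therefore
\[
v_k\le\beta_0+\beta_1+2\sum_{j<k}e_j ,
\]
which bounds $e_0,e_1,e_2,e_3$ in turn.
\end{proof}

\section{Colored knotted graphs and orbifolds}

Let each edge of $G$ carry a color; as in~\cite{Ma}, the color does not change at
vertices of valence two. The colored pair is {\em admissible} if every
incompressible sphere with $|S|=2$ crosses $G$ in points of the same color.

Fix a list of allowed collections of at most three colors which includes the
empty collection and all pairs of equal colors. Define systems, essential
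spheres, and roots using only those incompressible spheres whose colors form an
allowed collection. Allowing everything gives the setting
of~\cite[Theorem 6.2]{Ma}. For 3-orbifolds~\cite[Theorem 6.3]{Ma} the colors are
the orders of the singular edges, no single color is allowed, and the allowed
triples are $(2,2,n)$, $n\ge2$, and $(2,3,3)$, $(2,3,4)$, $(2,3,5)$.

\begin{theorem}
Theorems~\ref{main} and~\ref{efficient} hold for admissible colored pairs, with
homeomorphisms preserving the colors. In particular, they hold for admissible
3-orbifolds.
\end{theorem}

\begin{proof}
By admissibility, two edges joined in a cap have the same color. So $X_S$
inherits a coloring, and it is again admissible by Lemma~\ref{loose}. All our
homeomorphisms come from isotopies and from coning, and thus preserve colors.
Lemmas~\ref{loose} and~\ref{cone} do not involve the list, and a sphere isotopic
to an allowed one is allowed. The only other source of new spheres is
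Lemma~\ref{surgery}. There $S'$ is either clean or an incompressible sphere with
two points, one on $D$ and one on $D'$. These points have the same color. Hence
$S'$ is allowed and $S''$ has the same colors as $S$. The proofs therefore apply
unchanged.
\end{proof}

\end{document}
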